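\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\e}{\varepsilon}

\title{Optimal error exponents for neighborhood radius estimation in variable-neighborhood random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a variable-neighborhood random field on $\Z^d$, the conditional law of a symbol is determined by a finite context whose size depends on the configuration. L\"ocherbach and Orlandi studied the estimation of the radius of this context from one realization, under positivity, finite range and Dobrushin's condition. We give an estimator which uses no parameter of the model. Its probability of overestimation is at most any prescribed level $e^{-t}$, in every observation window. Under positivity alone, its probability of underestimation up to any fixed radius is exponentially small in the volume. Unbounded contexts and phase transitions are allowed. For bounded contexts, and more generally under a surface condition, we determine the whole optimal trade-off between the exponents of the two errors, at every temperature. In every dimension $d\ge2$ our estimator attains it.
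\end{abstract}

\section{Introduction}

We study random fields on $\Z^d$ with a finite alphabet $\cA$ in which the conditional law at a site $i$ can be read off from a finite neighborhood, the \emph{context}. The radius $l_i$ of the context varies with the configuration. These fields were introduced by L\"ocherbach and Orlandi (2011), \cite{LO}, as a spatial version of the variable-length chains of Rissanen (1983), \cite{R}. The statistical problem is to recover the radii $l_i$, simultaneously at the sites of a window $\Lambda$, from a single realization observed in $\Lambda$.

Theorems 3.5 and 3.9 of \cite{LO} bound the probabilities of overestimation and of underestimation of a pseudo-likelihood estimator by quantities of order
\[
(\log|\Lambda|)^{\frac{d+1}{2d}}\exp\big(-c\sqrt{\log|\Lambda|}\big)
\qquad\text{and}\qquad \exp\big(-|\Lambda|^{1-\e}\big).
\]
The first bound decays more slowly than any power of the volume, and it needs a penalty tuned to the unknown smallest conditional probability. The second is stated under finite range and Dobrushin's uniqueness condition. Infinite range and phase transitions are left open there, see Remarks 3.11 and 4.3 of \cite{LO}.

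We remove these restrictions and find the best possible exponential rates.
\begin{itemize}
\item For any $t>0$ chosen by the statistician, the probability of overestimation is at most $e^{-t}$. For one version of our estimator this holds for every random field (Theorem \ref{over}).
\item If the conditional probabilities are bounded below, the contexts are almost surely finite and $t=o(|\Lambda|)$, then on large cubes the probability of underestimation up to a fixed radius is at most $e^{-c|\Lambda|}$. Neither mixing nor stationarity is used (Theorem \ref{under}).
\item For each $\lambda\ge0$ we find the largest underestimation exponent compatible with overestimation exponent $\lambda$, and we attain it without knowing the field (Theorem \ref{opt}). This covers all the fields in the theorems of \cite{LO}, now at any temperature. Moreover no consistent estimator has exponentially small overestimation (Proposition \ref{noexp}).
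\end{itemize}

For a neighborhood which does not depend on the configuration, consistency in the presence of phase transitions is due to Ji and Seymour (1996), \cite{JS}, and Csisz\'ar and Talata (2006), \cite{CT}. Talata (2014), \cite{T}, gives an error bound in that setting; see also Bulinski (2016), \cite{Bu}. Magalh\~aes et al.\ (2024), \cite{MPDA}, adapt the criterion of \cite{CT} to variable neighborhoods in $\Z^2$. For one-sided contexts of chains, Garivier and Leonardi (2011), \cite{GL}, bound overestimation without loss-of-memory conditions. Optimal error exponents for the order of a Markov chain go back to Merhav, Gutman and Ziv (1989), \cite{MGZ}, and Finesso, Liu and Narayan (1996), \cite{FLN}. Theorem \ref{opt} and Proposition \ref{noexp} are spatial counterparts of their results, and our lower bounds use the same kind of change of measure. We know of no earlier determination of these exponents for random fields.

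Several other ideas are borrowed. Conditional independence of separated sites is the coding method of Besag (1974), \cite{Be}, also used in \cite{CT,LO}. Testing a word against all its extensions appears in Morvai and Weiss (2007), \cite{MW}. Our statistic has the form of the test of Hoeffding (1965), \cite{H}. We bound it by conditioning on classes of configurations connected by local moves, as in exact conditional tests, see Diaconis and Sturmfels (1998), \cite{DS}.

The main new step concerns optimality. For chains, any table of transition probabilities defines a process. For fields this is false, so a sample may pass a test without resembling any Gibbs measure that satisfies the tested hypothesis. We prove that every block law admitted by our test is, up to surface terms, approximated by finite-range Gibbs measures which satisfy the hypothesis exactly. We view the hypothesis as reversibility for a kinetically constrained dynamics, in the sense of Cancrini et al.\ (2008), \cite{CMRT}, and we build walls which this dynamics cannot move. We then use a convexity argument in the spirit of Israel (1975), \cite{I}.

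Section \ref{s:def} contains the definitions and an example, and Section \ref{s:main} the estimator and the results. The deviation inequalities are in Sections \ref{s:devu} and \ref{s:devo}, and the approximation result is in Section \ref{s:approx}. The theorems are proved in Sections \ref{s:pf1} and \ref{s:pf2}. Comments follow in Section \ref{s:final}, and the appendix treats binary fields on $\Z$.

\section{Variable-neighborhood random fields}\label{s:def}

Let $2\le|\cA|<\infty$. A random field is a probability measure $\mu$ on $\cA^{\Z^d}$. We write $X_i$ for the coordinates, $\cF_\Gamma$ for the $\sigma$-algebra of the coordinates in $\Gamma$, and $T_j$ for the shifts. The configuration $\omega^{i,a}$ is $\omega$ with the symbol at $i$ replaced by $a$. With $\|\cdot\|$ the maximum norm, set
\[
V_i(k)=\{j:\|j-i\|\le k\},\quad V(k)=V_0(k),\quad v_k=(2k+1)^d,\quad m_k=|\cA|^{v_k}.
\]
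The marginal of $\mu$ on $V(k)$ is $\mu_k$, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.

A \emph{pattern} of radius $\ell\ge1$ is a configuration $\eta$ on $V(\ell)\setminus\{0\}$. The pattern of radius $\ell$ seen around $i$ is $\omega_i^\ell=(\omega(i+x))_{0<\|x\|\le\ell}$. We say that $\eta$ \emph{occurs at $i$} if $\omega_i^\ell=\eta$. This event does not involve $\omega(i)$.

\begin{definition}
A pattern $\eta$ is \emph{sufficient} for $\mu$, with law $p$, if for all $i\in\Z^d$ and $a\in\cA$,
\begin{equation}\label{suff}
\mu(X_i=a\mid\cF_{\{i\}^c})=p(a)\qquad\text{a.s.\ on }\{\eta\text{ occurs at }i\}.
\end{equation}
If there is no such $p$, then $\eta$ is \emph{insufficient}. The \emph{radius of the context} of $i$ is
\[
l_i(\omega)=\inf\{\ell\ge1:\ \omega_i^\ell\text{ is sufficient}\}.
\]
We call $\mu$ a (translation covariant) \emph{variable-neighborhood random field} if all $l_i$ are almost surely finite. Its contexts are \emph{bounded by $L$} if almost surely $l_i\le L$ for all $i$.
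\end{definition}

\begin{rem}
The positive translation covariant fields of \cite{LO} belong to this class, with the same $l_i$. There every configuration is assumed to have a finite context, which by compactness forces the contexts to be bounded. We require only almost sure finiteness. We also do not require the minimal set of sites determining the conditional law to be unique.
\end{rem}

An extension of a sufficient pattern is sufficient, with the same law. A \emph{witness} for $\eta$, of radius $k$, is a pair $w,w'$ of sufficient patterns of radius $k$ which extend $\eta$, each occur at some site with positive probability, and have different laws $p_w,p_{w'}$. Its \emph{gap} is $\max_a|p_w(a)-p_{w'}(a)|$.

In a variable-neighborhood random field, an insufficient $\eta$ has witnesses of every large radius. Indeed, almost surely each occurrence of $\eta$ is an occurrence of a sufficient extension. If all such extensions of positive probability had the same law, $\eta$ would be sufficient. So two of them have different laws, and they can be extended to any common larger radius.

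We recall some facts from Georgii (1988), \cite[Chapter 15]{G}. On the compact convex set of stationary fields $\xi$, the specific entropy $s(\xi)$ is affine and upper semicontinuous. Let $\varphi$ be a local function. A \emph{Gibbs measure for $\varphi$} is a field whose conditional law at $i$ is proportional to $a\mapsto\exp(-\sum_j\varphi(T_j\omega^{i,a}))$, the sum running over the terms which depend on site $i$. Put $F_\varphi(\xi)=\xi(\varphi)-s(\xi)$. The variational principle \cite[Theorems 15.30 and 15.39]{G} says that the stationary Gibbs measures for $\varphi$ are exactly the minimizers of $F_\varphi$, and that for any such $\nu$ and any stationary $\xi$,
\begin{equation}\label{vp}
h(\xi|\nu):=\lim_{n\to\infty}v_n^{-1}D(\xi_n\|\nu_n)=F_\varphi(\xi)-F_\varphi(\nu).
\end{equation}
Let $\cG$ be the set of all stationary Gibbs measures for local functions. They have bounded contexts. Let $\cG(\eta)$ be the set of $\nu\in\cG$ for which $\eta$ is sufficient.

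The following example explains why we change the estimator of \cite{LO}, which compares a pattern only with its extensions by one layer.

\begin{example}
Let $d=1$, $X_j=(b_j,z_j)\in\{0,1\}\times\{-1,1\}$ and $0<\theta<1$. Consider the stationary Markov chain of order five in which $X_{j+5}$ has conditional probability
\[
\tfrac14\,(1+\theta\, b_jb_{j+1}\cdots b_{j+5}\,z_jz_{j+5})
\]
given the past. This expression also sums to one over $X_j$, so five consecutive symbols are uniformly distributed. The conditional law at $0$ is proportional to the product of these expressions over $-5\le j\le0$. It is positive, has finite range, and satisfies Dobrushin's condition for small $\theta$. It is uniform if $b_{-2}=b_2=0$. It is not uniform if $b_j=1$ for all $j\ne0$ and $z_{-5}=z_5$. Hence $l_0=2$ whenever $b_{\pm1}=1$ and $b_{\pm2}=0$.

The frequencies of words of length five in a sample of length $n$ are uniform up to $O_P(n^{-1/2})$. So the statistic $\log L_n(i,2)$ of \cite{LO} is $O_P(1)$, uniformly in $i$, while the penalty diverges. With probability tending to one, their estimator therefore never takes the value $2$, and it is wrong at a positive fraction of the sites. Minimal determining sets are not unique here, so the example belongs to our class but not to that of \cite[Definition 2.4]{LO}.
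\end{example}

\section{Estimation procedure and main results}\label{s:main}

We observe a realization $\sigma$ in a finite set $\Lambda$. The \emph{blocks} of radius $k$ are the disjoint cubes $V_z(k)\subset\Lambda$ with $z\in(2k+1)\Z^d$. Let $N_k$ be their number, and let $\hat\rho_k$ be the empirical law of their contents, a probability on $\cA^{V(k)}$.

Let $\eta$ have radius $\ell<k$. Denote by $\cN_k(\eta)$ the set of laws $\rho$ on $\cA^{V(k)}$ for which there is a law $p$ on $\cA$ such that
\begin{equation}\label{null}
\rho(x)=p(x(j))\sum_{a\in\cA}\rho(x^{j,a})\quad\text{whenever $j\in V(k-\ell)$ and $\eta$ occurs in $x$ at $j$.}
\end{equation}
Let $\cN_k^+(\eta)$ be the closure of the set of strictly positive elements of $\cN_k(\eta)$. Both sets are compact and contain the uniform law. Define
\[
S_k(\eta)=N_k\min_{\rho\in\cN_k(\eta)}D(\hat\rho_k\|\rho),\qquad \pen(k)=2m_k\log(N_k+1),
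\]
and define $S_k^+(\eta)$ in the same way from $\cN_k^+(\eta)$.

\begin{definition}[The estimator]
Fix $t>0$. A pattern $\eta$ of radius $\ell$ is \emph{accepted} if $S_k(\eta)\le\pen(k)+t$ for all $k>\ell$ with $N_k\ge1$. For $i\in\Lambda$ set
\begin{equation}\label{est}
\hat l(i)=\min\{\ell\ge1:\ V_i(\ell)\not\subset\Lambda\ \text{ or }\ \sigma_i^\ell\text{ is accepted}\}.
\end{equation}
The estimator $\hat l^+$ is obtained by using $S_k^+$ in place of $S_k$.
\end{definition}

Clearly $\hat l\le\hat l^+$. The first version is meant for arbitrary fields and the second for positive ones. For any estimator $\tilde l$ and any $L\ge2$, the two error events are
\[
O=\{\exists\, i\in\Lambda:\ \tilde l(i)>l_i\},\qquad
U(L)=\{\exists\, i:\ V_i(L)\subset\Lambda,\ \tilde l(i)<l_i\wedge L\}.
\]
The estimator does not know $L$. If the contexts are bounded by $L$, then $U(L)$ is the event that some site with $V_i(L)\subset\Lambda$ is underestimated. In asymptotic statements we take $\Lambda=\Lambda_n=V(n)$, so that $|\Lambda_n|=v_n$ and $N_k\sim v_n/v_k$, and we write $t_n$, $O_n$, $U_n(L)$.

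\subsection{Main results}

\begin{ass}\label{pos}
There is $q>0$ such that $\mu(X_i=a\mid\cF_{\{i\}^c})\ge q$ almost surely, for all $i$ and $a$.
\end{ass}

\begin{theo}[Overestimation]\label{over}
For every random field $\mu$, every finite $\Lambda$ and every $t>0$, the estimator $\hat l$ satisfies
\[
\mu(O)\le e^{-t}.
\]
Under Assumption \ref{pos} the same holds for $\hat l^+$.
\end{theo}

\begin{theo}[Underestimation]\label{under}
Let $\mu$ be a variable-neighborhood random field satisfying Assumption \ref{pos}, and let $L\ge2$. Choose $k\ge L$ and $0<\delta\le1$ such that every insufficient pattern of radius less than $L$ has a witness of radius $k$ and gap at least $\delta$. If
\[
u:=\tfrac1{16}\,q^{v_k}\delta^2N_k>\pen(k)+t,
\]
then both $\hat l$ and $\hat l^+$ satisfy $\mu(U(L))\le4m_L\,e^{-u}$.
\end{theo}

\begin{rem}
Such $k$ and $\delta$ always exist, and $k=L$ works when the contexts are bounded by $L$. On cubes, $u$ is proportional to the volume, so any $t_n=o(|\Lambda_n|)$ is allowed. For fixed $q$ and $\delta$, and $t_n\le|\Lambda_n|^{1/2}$, the bound still tends to zero if $v_k\le\log|\Lambda_n|/(3\log(1/q))$. Thus radii of order $(\log|\Lambda_n|)^{1/d}$ can be recovered, whereas the estimator of \cite{LO} stops at $(\log|\Lambda_n|)^{1/(2d)}$.
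\end{rem}

For consistency alone, positivity can be replaced by ergodicity.

\begin{cor}\label{cons}
Let $t_n=o(|\Lambda_n|)$ and $\sum_ne^{-t_n}<\infty$. Let $\mu$ be a variable-neighborhood random field which satisfies Assumption \ref{pos} or is stationary and ergodic. Then almost surely, for every $L$ and all large $n$,
\[
\hat l_n(i)\wedge L=l_i\wedge L\qquad\text{for all }i\in V(n-L).
\]
\end{cor}

For the exact exponents we need boundary conditions to have an effect of lower order than the volume. This is a weak dependence condition of the kind used by Lewis, Pfister and Sullivan (1995), \cite{LPS}.

\begin{ass}\label{surf}
There are $c_k=c_k(\mu)=o(v_k)$ such that, for all $j$, $k$ and $x\in\cA^{V(k)}$, almost surely
\[
e^{-c_k}\mu_k(x)\le\mu\big(X_{V_j(k)}=x\mid\cF_{V_j(k)^c}\big)\le e^{c_k}\mu_k(x).
\]
\end{ass}

This condition puts no restriction on the temperature. It holds for every positive field with bounded contexts (Lemma \ref{l:surf}). By the usual surface estimate it also holds for all Gibbs measures of translation invariant, absolutely summable interactions. Under Assumptions \ref{pos} and \ref{surf}, the limit $h(\xi|\mu)=\lim_n v_n^{-1}D(\xi_n\|\mu_n)$ exists for all stationary $\xi$, again by Lemma \ref{l:surf}. For $\lambda\ge0$ define
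\begin{align*}
E(\eta,\lambda)&=\inf\{h(\xi|\mu):\ \xi\text{ stationary},\ h(\xi|\nu)\le\lambda\text{ for some }\nu\in\cG(\eta)\},\\
E_L(\lambda)&=\min\{E(\eta,\lambda):\ \eta\text{ insufficient for $\mu$, of radius}<L\}.
\end{align*}
By \eqref{vp}, $h(\xi|\nu)=0$ means that $\xi$ and $\nu$ are Gibbs measures for the same function. Hence
\begin{equation}\label{E0}
E(\eta,0)=\inf_{\nu\in\cG(\eta)}h(\nu|\mu).
\end{equation}
A sequence of estimators has \emph{level $0$} if $\nu(O_n)\to0$ for every $\nu\in\cG$. It has \emph{level $\lambda>0$} if $\limsup_n|\Lambda_n|^{-1}\log\nu(O_n)\le-\lambda$ for every $\nu\in\cG$. In $\nu(O_n)$ the true radii are of course those of $\nu$.

\begin{theo}[Optimal trade-off]\label{opt}
Let $\mu$ satisfy Assumptions \ref{pos} and \ref{surf}, and suppose that some pattern of radius less than $L$ is insufficient. Let $\lambda\ge0$.
\begin{enumerate}
\item[(a)] Every sequence of estimators of level $\lambda$ satisfies
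\[
\liminf_{n\to\infty}\frac1{|\Lambda_n|}\log\mu(U_n(L))\ge-E_L(\lambda).
\]
\item[(b)] Let $d\ge2$ or $|\cA|\ge3$. If $t_n\to\infty$ and $t_n/|\Lambda_n|\to\lambda$, then $\hat l^+_n$ has level $\lambda$ and
\begin{equation}\label{exact}
\lim_{n\to\infty}\frac1{|\Lambda_n|}\log\mu(U_n(L))=-E_L(\lambda).
\end{equation}
\item[(c)] If $d=1$ and $|\cA|=2$, then \eqref{exact} holds for another sequence of estimators of level $\lambda$, which depends neither on $\mu$ nor on $L$.
\item[(d)] If $\mu$ is a variable-neighborhood random field, then $E_L(0)>0$.
\end{enumerate}
\end{theo}

Thus every subexponential rate $e^{-t_n}$ of overestimation is obtained with no loss in the underestimation exponent. A consistent estimator cannot go further, at any field of $\cG$.

\begin{prop}\label{noexp}
Suppose that a sequence of estimators satisfies $\nu(U_n(L))\to0$ for all $\nu\in\cG$ and all $L$. Then $|\Lambda_n|^{-1}\log\nu(O_n)\to0$ for all $\nu\in\cG$.
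\end{prop}

\section{A deviation inequality for underestimation}\label{s:devu}

Frequencies of patterns need not concentrate when phases coexist. We use only that the two patterns of a witness occur often.

\begin{lemma}\label{l:under}
Let $w,w'$ be a witness for an insufficient pattern $\eta$, of radius $k_0$ and gap at least $\delta$. Let $k\ge k_0$ and $\theta>0$. Let $G$ be the event that for some $j,j'\in V(k-k_0)$, at least $\theta N_k$ blocks of radius $k$ show $w$ at position $j$, and at least $\theta N_k$ show $w'$ at position $j'$. If $u:=\theta\delta^2N_k/8>\pen(k)+t$, then
\[
\mu\big(G\cap\{\eta\text{ is accepted}\}\big)\le2v_{k-k_0}\,e^{-u}.
\]
\end{lemma}

\begin{proof}
We may assume that $p_w(a)-p_{w'}(a)\ge\delta$ for some $a$. Fix $j\in V(k-k_0)$. Let $K_j$ be the number of blocks showing $w$ at position $j$, and let $f_j$ be the fraction of these blocks with symbol $a$ at position $j$.

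Condition on the field outside the $N_k$ sites which occupy position $j$ in a block. This determines which blocks show $w$ at $j$, because $V_j(k_0)\subset V(k)$. In each of them the symbol at $j$ has law $p_w$ given all other symbols. These $K_j$ symbols are therefore conditionally independent with law $p_w$. Hoeffding's inequality gives
\[
\mu\big(K_j\ge\theta N_k,\ f_j<p_w(a)-\delta/4\big)\le e^{-u}.
\]
In the same way, with $K'_j,f'_j$ defined from $w'$, the event $\{K'_j\ge\theta N_k,\ f'_j>p_{w'}(a)+\delta/4\}$ has probability at most $e^{-u}$.

Suppose that $G$ holds and none of these $2v_{k-k_0}$ events does. Then $f_j-f'_{j'}\ge\delta/2$ for the positions $j,j'$ given by $G$. Let $\rho$ satisfy \eqref{null} with law $p$. Under $\rho$ the symbol at $j$, given that $w$ occurs at $j$, has law $p$, since $w$ extends $\eta$. The same holds for $w'$ at $j'$. The chain rule and Pinsker's inequality yield
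\[
D(\hat\rho_k\|\rho)\ge2\theta\max\big\{(f_j-p(a))^2,\ (f'_{j'}-p(a))^2\big\}\ge\theta\delta^2/8.
\]
So $S_k(\eta)\ge u$, and $\eta$ is rejected.
\end{proof}

\section{A deviation inequality for overestimation}\label{s:devo}

Fix $\eta$ of radius $\ell<k$ and a law $p$ on $\cA$. A \emph{move} replaces $x\in\cA^{V(k)}$ by $x^{j,a}$, where $j\in V(k-\ell)$, $\eta$ occurs in $x$ at $j$, and $p(x(j))p(a)>0$. Every move can be reversed. So the moves divide $\cA^{V(k)}$ into connected \emph{classes}, and we write $C(x)$ for the class of $x$. Let $\pi_C$ be the probability on $C$ proportional to $\prod_{j:\,p(x(j))>0}p(x(j))$. For a law $\tau$ on $\cA^{V(k)}$ put
\[
\tilde\tau=\sum_C\tau(C)\,\pi_C .
\]

\begin{lemma}\label{l:class}
\begin{enumerate}
\item[(a)] If $\rho$ satisfies \eqref{null} with law $p$ and $\rho(C)>0$, then $\rho(\cdot\mid C)=\pi_C$, and $\pi_C$ satisfies \eqref{null} with law $p$. If $p$ is strictly positive, every $\pi_C$ does.
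\item[(b)] Let $\eta$ be sufficient for $\mu$ with law $p$, and let $Y_1,\dots,Y_N$ be the contents of disjoint translates of $V(k)$. Given their classes, the $Y_r$ are independent with laws $\pi_{C(Y_r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition \eqref{null} says that $\rho$ is proportional to $p$ on each set $\{x^{j,a}:a\in\cA\}$ such that $j\in V(k-\ell)$ and $\eta$ occurs at $j$. So a move multiplies $\rho(x)$ by $p(a)/p(x(j))$, which gives $\rho(\cdot\mid C)=\pi_C$. The points of such a set with $p(a)>0$ lie in one class. Restricting $\rho$ to a class therefore preserves \eqref{null}. For the last claim take $\rho=p^{\otimes V(k)}$.

(b) By \eqref{suff}, a move in one block multiplies the joint probability of $(Y_1,\dots,Y_N)$ by the same factor $p(a)/p(x(j))$. Any product of classes is connected by such moves.
\end{proof}

\begin{prop}\label{p:over}
If $\eta$ is sufficient for $\mu$ with law $p$, then for all $u>0$,
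\[
\mu\big(S_k(\eta)>u\big)\le(N_k+1)^{m_k}e^{-u}.
\]
If $p$ is strictly positive, the same bound holds for $S_k^+(\eta)$.
\end{prop}

\begin{proof}
Write $N=N_k$. The law of each block satisfies \eqref{null}. So by Lemma \ref{l:class}(a), $\tilde\tau\in\cN_k(\eta)$ for every value $\tau$ that $\hat\rho_k$ takes with positive probability. If $p$ is strictly positive, then also $\tilde\tau\in\cN_k^+(\eta)$, as the limit of $(1-\e)\tilde\tau+\e p^{\otimes V(k)}$. In both cases the statistic is at most $ND(\tau\|\tilde\tau)$ on $\{\hat\rho_k=\tau\}$.

If $y_1,\dots,y_N$ has empirical law $\tau$, then
\[
\prod_r\pi_{C(y_r)}(y_r)=e^{-ND(\tau\|\tilde\tau)}\prod_r\tau\big(y_r\mid C(y_r)\big).
\]
Over the sequences with prescribed classes, the last product sums to at most one. Lemma \ref{l:class}(b) gives $\mu(\hat\rho_k=\tau)\le e^{-ND(\tau\|\tilde\tau)}$. There are at most $(N+1)^{m_k}$ possible values of $\tau$.
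\end{proof}

\section{Approximation by Gibbs measures}\label{s:approx}

\subsection{Preliminaries}

Let $\mu$ satisfy Assumptions \ref{pos} and \ref{surf}. Consider $N$ disjoint translates of $V(k)$ in $\Lambda$, on which $\sigma$ has contents $y_1,\dots,y_N$. Conditioning successively on the blocks and then on the remaining sites gives
\begin{equation}\label{factor}
\Big|\log\mu(\sigma_\Lambda)-\sum_{r=1}^N\log\mu_k(y_r)\Big|\le Nc_k+(|\Lambda|-Nv_k)\log(1/q).
\end{equation}
Apply this to the union of the blocks. The usual bound for the empirical law of independent variables then yields
\begin{equation}\label{types}
\mu(\hat\rho_k=\tau)\le\exp\big(-N_k[D(\tau\|\mu_k)-c_k]\big).
\end{equation}

Given $M\ge2k+1$, an $M$-periodic configuration $\beta$ and a law $\rho$ on $\cA^{V(k)}$, we define a stationary field $\rho^*$ as follows. Fill the cubes $V_z(k)$, $z\in M\Z^d$, independently with law $\rho$, put $\beta$ on all other sites, and average over the $M^d$ translates. Averaging changes the entropy of a window by at most $\log M^d$. Hence $s(\rho^*)=H(\rho)/M^d$, where $H$ is the Shannon entropy.

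\begin{lemma}\label{l:surf}
Let $\mu$ satisfy Assumption \ref{pos}.
\begin{enumerate}
\item[(a)] If the contexts are bounded by $L$, then Assumption \ref{surf} holds, with $c_k=(v_k-v_{k-L})\log(1/q)$ for $k\ge L$.
\item[(b)] Under Assumption \ref{surf}, $h(\xi|\mu)=e_\mu(\xi)-s(\xi)$ with $e_\mu$ affine and continuous, and
\begin{equation}\label{tile}
h(\rho^*|\mu)\le v_k^{-1}\big[D(\rho\|\mu_k)+c_k+(M^d-v_k)\log(1/q)\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All patterns of radius $L$ are sufficient. Take two configurations on $V_j(k)$ which differ at one site of $V_j(k-L)$. The ratio of their conditional probabilities given $\cF_{V_j(k)^c}$ depends neither on $j$ nor on the exterior. Therefore the law on $V_j(k-L)$, given the shell $V_j(k)\setminus V_j(k-L)$ and the exterior, is a fixed function of the shell. The probability of a shell configuration, conditioned on the exterior or not, lies in $[q^{v_k-v_{k-L}},1]$.

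(b) The functions $e_k(\xi)=-v_k^{-1}\sum_x\xi_k(x)\log\mu_k(x)$ are affine, continuous and bounded by $\log(1/q)$. By \eqref{factor}, $\limsup_n\sup_\xi|e_n(\xi)-e_k(\xi)|\le c_k/v_k$. So they converge uniformly to a function $e_\mu$. For \eqref{tile}, apply \eqref{factor} to the cubes of each of the $M^d$ translates, take expectations, and use $s(\rho^*)=H(\rho)/M^d$ and $M^d\ge v_k$.
\end{proof}

\subsection{Frozen walls}

In the rest of this section $d\ge2$ or $|\cA|\ge3$, and $\eta$ is a pattern of radius $\ell$. The \emph{faces} of $V(\ell)$ are the $2d$ sets on which one coordinate equals $\ell$ or $-\ell$. The \emph{corners} are the points of $\{-\ell,\ell\}^d$. We write $\mathbf e$ for the first unit vector.

\begin{lemma}\label{l:back}
There is a $2\ell$-periodic configuration $\beta$ such that for every $j\in\Z^d$:
\begin{enumerate}
\item[(i)] each face contains a point $x$ with $\beta(j+x)\ne\eta(x)$;
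\item[(ii)] there is $x\in V(\ell)\setminus\{0\}$ with $\beta(j+x)\ne\eta(x)$ and $\beta(j)\ne\eta(-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that there are a corner $z$ and a symbol $c\notin\{\eta(z),\eta(-z)\}$. Every face contains $z$ or $-z$, so $\beta\equiv c$ works. This settles the case $|\cA|\ge3$.

Otherwise $\cA=\{0,1\}$, $d\ge2$, and $\eta(-z)=1-\eta(z)$ for every corner $z$. For $r=1,2$ let $\beta_r(x)=\lfloor x_r/\ell\rfloor\bmod2$. Then $\beta_r(j+z)=1-\beta_r(j)$ for every corner $z$. So $\beta_r$ satisfies (ii), with any corner $x$ such that $\eta(x)=\beta_r(j)$. It satisfies (i) for every face on whose corners $\eta$ is not constant. If all faces are of this kind, we are done.

We are left with the case where $\eta$ is constant on the corners of a face, which we may take orthogonal to $\mathbf e$. On the corners of the opposite face, $\eta$ takes the other value. Every other face has corners of both values, and so it satisfies (i) for $\beta_1$, for $\beta_2$ and for constant configurations.

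Call one of the two faces orthogonal to $\mathbf e$ \emph{flat} if $\eta$ has the same value at its center $\pm\ell\mathbf e$ as at its corners. On these two faces, $\beta_1(j+\cdot)$ has the same value at the center and at the corners, while $\beta_2(j+\cdot)$ has different values. Thus $\beta_1$ works if neither face is flat, and $\beta_2$ works if both are. If exactly one is flat, then $\eta(\ell\mathbf e)=\eta(-\ell\mathbf e)$. In that case $\beta\equiv1-\eta(\ell\mathbf e)$ satisfies (i), and it satisfies (ii) with $x=\ell\mathbf e$.
\end{proof}

Fix this $\beta$ and some $k>\ell$. Let $M$ be the smallest multiple of $2\ell$ with $M\ge2k+4\ell+1$. Then
\begin{equation}\label{M}
M^d>v_k,\qquad M^d/v_k\to1\quad\text{as }k\to\infty.
\end{equation}
By \emph{cubes} we now mean the sets $V_z(k)$, $z\in M\Z^d$. The \emph{interior} of such a cube is $V_z(k-\ell)$. Let $W$ be the complement of the union of the cubes.

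\begin{lemma}\label{l:wall}
Every finite set $\Delta$ is contained in a finite set $\Delta'$, made of whole cubes and of sites of $W$, with the following property. If $\omega=\beta$ on $\Delta'\cap W$, then every site of $\Delta'$ at which $\eta$ occurs lies in the interior of a cube.
\end{lemma}

\begin{proof}
Tile $\Z^d$ by boxes $Q_z\supset V_z(k+2\ell)$ of side $M$, $z\in M\Z^d$. Let $R\supset\Delta$ be a finite union of them. If $j\in Q_z\subset R$ and $\|j-z\|>k+\ell$, then $V_j(\ell)\subset W$. For such $j$ choose a partner $j+x$ by Lemma \ref{l:back}(ii). Let $\Delta'$ be $R$ together with all partners, and let $\omega=\beta$ on $\Delta'\cap W$.

By (ii), $\eta$ occurs neither at such a site $j$ nor at its partner. It remains to consider $j\in Q_z\subset R$ with $k-\ell<\|j-z\|\le k+\ell$. Take a coordinate in which $j-z$ exceeds $k-\ell$ in absolute value. The face of $V_j(\ell)$ pointing away from $z$ in that coordinate lies in $V_z(k+2\ell)\setminus V_z(k)\subset\Delta'\cap W$. By (i), $\eta$ does not occur at $j$.
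\end{proof}

\subsection{The approximation}

\begin{prop}\label{p:approx}
Let $\rho'$ be a strictly positive law satisfying \eqref{null} with law $p$, and let $\rho$ be any law on $\cA^{V(k)}$. Define $\tilde\rho$ from $p$ as in Section \ref{s:devo}, and put $\zeta=(\tilde\rho)^*$, with $M$ and $\beta$ as above. There are $\nu^r\in\cG(\eta)$, $r\ge1$, such that
\[
\nu^r\to\zeta,\qquad s(\nu^r)\to s(\zeta),\qquad
\limsup_{r\to\infty}h(\rho^*|\nu^r)\le M^{-d}D(\rho\|\rho').
\]
\end{prop}

\begin{proof}
By \eqref{null}, $p$ is strictly positive. Call a field \emph{balanced} if it satisfies \eqref{suff} for this $\eta$ and $p$. Tested against local functions, this is a family of continuous linear conditions. So mixtures and weak limits of balanced fields are balanced, as are their translates.

Call a local event $I$ \emph{conserved} if $1_I(\omega)=1_I(\omega^{j,a})$ for all $a$, whenever $\eta$ occurs in $\omega$ at $j$. The conserved events form a countable algebra which is stable under shifts. If $\nu$ is balanced and $I$ is conserved with $\nu(I)>0$, then $\nu(\cdot\mid I)$ is balanced, because $I\cap\{\eta\text{ occurs at }j\}\in\cF_{\{j\}^c}$.

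\medskip\noindent
\emph{Step 1: $\zeta$ is balanced and agrees with $\rho^*$ on conserved events.} It is enough to check this before averaging over translates. By Lemma \ref{l:wall}, $\eta$ then occurs only in the interiors of the cubes. The cubes are independent, and $\tilde\rho$ satisfies \eqref{null} by Lemma \ref{l:class}(a). So the field is balanced. On configurations equal to $\beta$ on $W$, a conserved event depends only on the classes of finitely many cubes. These have the same law under $\rho$ and $\tilde\rho$.

\medskip\noindent
\emph{Step 2: a balanced field $\nu$ which agrees with $\zeta$ on conserved events equals $\zeta$.} Fix a finite $\Delta$. For each $y\in\{0,\dots,M-1\}^d$, apply Lemma \ref{l:wall} to the cubes, $W$ and $\beta$ translated by $y$. This gives a set $\Delta'_y\supset\Delta$. Let $J_y$ be the event that $\omega$ equals the translate of $\beta$ on $\Delta'_y\cap(W+y)$.

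By Lemma \ref{l:wall}, $J_y$ is conserved. It remains conserved if we also prescribe the class of each cube of $\Delta'_y$. Order the $y$'s, and split each event $J_y\setminus\bigcup_{y'<y}J_{y'}$ according to these classes. We obtain finitely many disjoint conserved events $I$. They have the same masses under $\nu$ and $\zeta$, and their total mass is one.

Condition on one such $I$ of positive mass. Both fields remain balanced, the symbols on $\Delta'_y\cap(W+y)$ are fixed, and so are the classes of the cubes of $\Delta'_y$. By Lemma \ref{l:class}(b), the two conditional laws on $\Delta'_y$ coincide. Summing over $I$ shows that $\nu$ and $\zeta$ agree on $\cF_\Delta$.

\medskip\noindent
\emph{Step 3: construction of $\nu^r$.} Enumerate the conserved events as $I_1,I_2,\dots$. Let $\varphi_0=-\log p(X_0)$ and $F=F_{\varphi_0}$. The function $F$ is affine, lower semicontinuous and bounded. Let $\nu^r$ minimize
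\[
\Psi_r(\xi)=F(\xi)+r\sum_{b=1}^r\big(\xi(I_b)-\zeta(I_b)\big)^2
\]
over stationary $\xi$, and set
\[
g_r=2r\sum_{b=1}^r\big(\nu^r(I_b)-\zeta(I_b)\big)1_{I_b}.
\]
The derivative of $\Psi_r((1-\e)\nu^r+\e\xi)$ at $\e=0$ is nonnegative. This says that $F(\xi)+\xi(g_r)\ge F(\nu^r)+\nu^r(g_r)$ for all stationary $\xi$. By the variational principle, $\nu^r$ is a Gibbs measure for the local function $\varphi_0+g_r$. When $\eta$ occurs at $i$, no translate of $g_r$ depends on the symbol at $i$, so the conditional law at $i$ is $p$. Thus $\nu^r$ is balanced and belongs to $\cG(\eta)$.

\medskip\noindent
\emph{Step 4: the limits.} We have $\Psi_r(\nu^r)\le\Psi_r(\zeta)=F(\zeta)$. Hence $\nu^r(I_b)\to\zeta(I_b)$ for every $b$, and Step 2 gives $\nu^r\to\zeta$. Also $F(\nu^r)\le F(\zeta)$, so lower semicontinuity gives $F(\nu^r)\to F(\zeta)$. Equivalently, $s(\nu^r)\to s(\zeta)$.

By Step 1, $\rho^*(g_r)-\nu^r(g_r)=-2r\sum_{b\le r}(\nu^r(I_b)-\zeta(I_b))^2\le0$. So \eqref{vp} gives
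\[
h(\rho^*|\nu^r)\le F(\rho^*)-F(\nu^r)\longrightarrow F(\rho^*)-F(\zeta).
\]
The sites of $W$ contribute equally to $F(\rho^*)$ and $F(\zeta)$. Therefore
\[
M^d\big(F(\rho^*)-F(\zeta)\big)=D(\rho\|p^{\otimes V(k)})-D(\tilde\rho\|p^{\otimes V(k)})
=D(\rho\|\tilde\rho)\le D(\rho\|\rho').
\]
The last two steps use the chain rule, and the fact that $p^{\otimes V(k)}$, $\tilde\rho$ and $\rho'$ all have conditional laws $\pi_C$ on the classes.
\end{proof}

\section{Proof of Theorems \ref{over} and \ref{under}}\label{s:pf1}

\begin{proof}[Proof of Theorem \ref{over}]
On $O$ some sufficient pattern is rejected. There are fewer than $m_k^2$ patterns of radius less than $k$. By Proposition \ref{p:over} with $u=\pen(k)+t$,
\[
\mu(O)\le e^{-t}\sum_{k\ge2,\ N_k\ge1}m_k^2\,(N_k+1)^{-m_k}\le e^{-t}\sum_{m\ge32}m^22^{-m}\le e^{-t}.
\]
Under Assumption \ref{pos} the law of every sufficient pattern is strictly positive, so the same argument applies to $\hat l^+$.
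\end{proof}

\begin{proof}[Proof of Theorem \ref{under}]
Since $\hat l\le\hat l^+$, it suffices to treat $\hat l$. On $U(L)$ some insufficient pattern $\eta$ of radius less than $L$ is accepted. There are at most $m_L$ such patterns. Fix one, with its witness $w,w'$ of radius $k$.

Given the other blocks, each block shows $w$ at its center with probability at least $q^{v_k}$. The number of such blocks thus dominates a binomial variable with parameters $N_k$ and $q^{v_k}$, and likewise for $w'$. Apply Lemma \ref{l:under} with $k_0=k$ and $\theta=q^{v_k}/2$. Chernoff's bound gives $\mu(G^c)\le2\exp(-q^{v_k}N_k/8)\le2e^{-u}$. So $\eta$ is accepted with probability at most $4e^{-u}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
Under Assumption \ref{pos} the claim follows from the two theorems and the Borel--Cantelli lemma. In the ergodic case Theorem \ref{over} still applies, and we must show that each insufficient $\eta$ is eventually rejected.

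Take a witness $w,w'$ of radius $k_0$, and $\theta>0$ such that both patterns have probability at least $3\theta$. Fix $k\ge k_0$ with $v_{k-k_0}\ge(1-\theta)v_k$. By the ergodic theorem, almost surely for large $n$, $w$ occurs at no fewer than $2\theta N_kv_k$ sites of the blocks. At most $\theta N_kv_k$ of these sites have a position outside $V(k-k_0)$. So some position in $V(k-k_0)$ carries at least $\theta N_k$ occurrences, and the same is true for $w'$. Thus $G$ holds eventually, and we conclude by Lemma \ref{l:under} and the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{opt} and Proposition \ref{noexp}}\label{s:pf2}

For any event $G$ we have $D(P\|Q)\ge-P(G)\log Q(G)-\log2$. Hence, for $G_n\in\cF_{\Lambda_n}$,
\begin{equation}\label{stein}
\nu(G_n)\to1\quad\Longrightarrow\quad\liminf_n v_n^{-1}\log\mu(G_n)\ge-h(\nu|\mu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}(a)]
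Let $\tilde l_n$ have level $\lambda$. Let $\eta$ be insufficient for $\mu$, of radius $\ell<L$, and let $\nu\in\cG(\eta)$. Define
\begin{align*}
B_n&=\{\eta\text{ occurs at some }i\in V(n-L)\},\\
G_n&=\{\eta\text{ occurs at some }i\in V(n-L)\text{ with }\tilde l_n(i)\le\ell\}.
\end{align*}
If the true field is $\mu$, then $G_n\subset U_n(L)$. If it is $\nu$, then $B_n\setminus G_n\subset O_n$.

Let $\lambda=0$. Positivity of $\nu$ gives $\nu(B_n)\to1$, so $\nu(G_n)\to1$. The claim follows from \eqref{stein} and \eqref{E0}.

Let $\lambda>0$, and let $\xi$ be stationary with $h(\xi|\nu)\le\lambda$. Mixing $\xi$ with a small amount of $\nu$ changes $h(\xi|\mu)$ as little as we wish. So we may assume $h(\xi|\nu)<\lambda'<\lambda$. Fix $\e>0$. By Lemma \ref{l:surf}(a), $\nu$ satisfies Assumption \ref{surf}. Choose a large $k>\ell$ and a strictly positive $\rho$ close to $\xi_k$, so that
\[
D(\rho\|\nu_k)+c_k(\nu)<\lambda'v_k,\qquad D(\rho\|\mu_k)+c_k(\mu)<(h(\xi|\mu)+\e)v_k.
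\]
Under the law $P_n$ on $\cA^{\Lambda_n}$, let the blocks of radius $k$ be independent with law $\rho$, and let the other sites carry a fixed symbol. Then $P_n(B_n)\to1$. By \eqref{factor} and the law of large numbers, the set
\[
K_n=\big\{\sigma:\ P_n(\sigma)\le e^{\lambda'v_n}\nu_n(\sigma),\ \ P_n(\sigma)\le e^{(h(\xi|\mu)+\e)v_n}\mu_n(\sigma)\big\}
\]
has $P_n$-probability tending to one. Now $P_n(K_n\cap(B_n\setminus G_n))\le e^{\lambda'v_n}\nu(O_n)\to0$. Therefore $P_n(K_n\cap G_n)\to1$, and
\[
\mu(U_n(L))\ge\mu(K_n\cap G_n)\ge(1-o(1))\,e^{-(h(\xi|\mu)+\e)v_n}.
\]
It remains to optimize over $\e$, $\xi$, $\nu$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(b) and (d)]
The estimator $\hat l^+_n$ has level $\lambda$ by Theorem \ref{over}. In view of (a) and a union bound, it suffices to prove that for every pattern $\eta$,
\begin{equation}\label{goal}
\limsup_n v_n^{-1}\log\mu(\eta\text{ is accepted})\le-E(\eta,\lambda),
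\end{equation}
where acceptance refers to the statistics $S_k^+$.

Let $\ell$ be the radius of $\eta$ and fix $k>\ell$. The function $J(\tau)=\min_{\rho\in\cN_k^+(\eta)}D(\tau\|\rho)$ is lower semicontinuous. Acceptance implies $J(\hat\rho_k)\le(\pen(k)+t_n)/N_k$, and this threshold tends to $\lambda v_k$. For each $n$ take a law which minimizes the continuous function $D(\cdot\|\mu_k)$ under this constraint. Using \eqref{types}, the polynomial bound on the number of empirical laws, and a convergent subsequence of these minimizers, we find $\tau$ with $J(\tau)\le\lambda v_k$ such that
\begin{equation}\label{fixedk}
\limsup_n v_n^{-1}\log\mu(\eta\text{ is accepted})\le-v_k^{-1}\big[D(\tau\|\mu_k)-c_k\big].
\end{equation}
We claim that there are laws $\rho$ arbitrarily close to $\tau$ with
\begin{equation}\label{claim}
E(\eta,\lambda)\le h(\rho^*|\mu),
\end{equation}
where $\rho^*$ is built with the $M$ and $\beta$ of Proposition \ref{p:approx}.

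If $\lambda=0$, then $\tau\in\cN_k^+(\eta)$. Take a strictly positive $\rho\in\cN_k(\eta)$ close to $\tau$, and apply Proposition \ref{p:approx} with $\rho'=\rho$. Here $\tilde\rho=\rho$. By Lemma \ref{l:surf}(b), $h(\nu^r|\mu)\to h(\rho^*|\mu)$, and \eqref{claim} follows.

If $\lambda>0$, then $J(\tau)<\lambda M^d$ by \eqref{M}. So there is a strictly positive $\rho'\in\cN_k(\eta)$ with $D(\tau\|\rho')<\lambda M^d$. Apply Proposition \ref{p:approx} with $\rho=\tau$. For large $r$ we get $h(\rho^*|\nu^r)<\lambda$, and \eqref{claim} follows again.

By \eqref{claim} and \eqref{tile}, the right side of \eqref{fixedk} is at most
\[
-E(\eta,\lambda)+v_k^{-1}\big[2c_k+(M^d-v_k)\log(1/q)\big].
\]
Letting $k\to\infty$ proves \eqref{goal}, and hence (b).

For (d), take $t_n=\log|\Lambda_n|$. Then $\hat l_n$ has level $0$, and by Theorem \ref{under} its probability of underestimation decays exponentially in $|\Lambda_n|$. So (a) forces $E_L(0)>0$. Part (c) is proved in the appendix.
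\end{proof}

\begin{proof}[Proof of Proposition \ref{noexp}]
Let $\nu$ be a stationary Gibbs measure for $\varphi$, with contexts bounded by $L$. Fix $a\in\cA$ and $\e>0$. Let $\nu'$ be a stationary Gibbs measure for $\varphi'=\varphi+\e1_{\{X_0=X_{(L+1)\mathbf e}=a\}}$. From $F_{\varphi'}(\nu')\le F_{\varphi'}(\nu)$ and \eqref{vp} we get $h(\nu'|\nu)\le\e$.

Under $\nu'$ the conditional probability of $a$ at the origin always depends on $X_{(L+1)\mathbf e}$. So $l_0>L$, and by hypothesis $\nu'(\tilde l_n(0)>L)\to1$. Under $\nu$ this event is an overestimation. By \eqref{stein}, $\liminf_nv_n^{-1}\log\nu(O_n)\ge-\e$, and $\e$ is arbitrary.
\end{proof}

\section{Final comments}\label{s:final}

The same tests recover the shape of the contexts. Allow a pattern of radius $\ell$ to be defined on any subset of $V(\ell)\setminus\{0\}$. Sections \ref{s:devu} and \ref{s:devo} apply unchanged, and there are still fewer than $m_k^2$ patterns of radius less than $k$. Choose $k$ and $\delta$ in Theorem \ref{under} for this larger family. Then, outside an event of probability $e^{-t}+4m_L^2e^{-u}$, the accepted patterns of radius less than $L$ are exactly the sufficient ones. The minimal ones among them are the contexts of \cite{LO}.

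Two points are not settled here. For unbounded contexts without Assumption \ref{surf}, Theorem \ref{under} gives an exponential bound, but we do not identify the best exponent. For binary fields on $\Z$, Theorems \ref{over} and \ref{under} hold as stated, but we attain the optimal exponent only with a different estimator, whose overestimation bound is asymptotic.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{opt}(c)]
We replace the walls by a slowly growing family of Gibbs measures. Fix a metric for weak convergence. For $\eta$ of radius at most $r$, let $\cG_r(\eta)$ be the set of $\nu\in\cG(\eta)$ which are Gibbs measures for a function $\varphi$ of $X_{V(r)}$ with $|\varphi|\le r$. The functions $\varphi$ concerned form a compact set containing $0$. By \eqref{vp}, the function $h_r(\xi)=\min_{\nu\in\cG_r(\eta)}h(\xi|\nu)$ is lower semicontinuous.

There is $\delta_r\in(0,1/r)$ with the following property, for all $\eta$ of radius at most $r$. If $h_r(\xi)\le\lambda+3\delta_r$, then some stationary $\xi'$ within distance $1/r$ of $\xi$ has
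\begin{equation}\label{near}
h_r(\xi')\le\lambda,\qquad s(\xi')\ge s(\xi)-1/r.
\end{equation}
Indeed, otherwise there is a convergent sequence of counterexamples along which $\limsup h_r\le\lambda$. By the semicontinuity of $h_r$ and $s$, its limit serves as $\xi'$ for all late terms, a contradiction.

By Lemma \ref{l:surf}(a) we can choose $k_r\ge r$ with $c_{k_r}(\nu)\le\delta_rv_{k_r}$ for all these $\eta$ and all $\nu\in\cG_r(\eta)$. Let $r=r(n)\to\infty$ so slowly that, with $k=k_r$ and for large $n$,
\[
N_kv_k/v_n\to1,\qquad\delta_rv_n\to\infty,\qquad m_k\log(N_k+1)\le\delta_rN_kv_k/2.
\]
Accept $\eta$ if its radius exceeds $r$, or if $D(\hat\rho_k\|\nu_k)\le(\lambda+2\delta_r)v_k$ for some $\nu\in\cG_r(\eta)$. Define the estimator by \eqref{est}. These choices involve neither $\mu$ nor $L$.

If $\nu\in\cG(\eta)$, then $\nu\in\cG_r(\eta)$ for large $n$. By \eqref{types}, $\eta$ is then rejected with $\nu$-probability at most $\exp(-N_kv_k(\lambda+\delta_r/2))$. Since $\nu$ has bounded contexts, only finitely many patterns matter for overestimation. So the estimator has level $\lambda$.

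Now fix $\eta$ and let $n$ be large. Let $\tau$ be a value of $\hat\rho_k$ for which $\eta$ is accepted, and form $\tau^*$ with $M=2k+1$. By \eqref{tile}, applied with $\nu$ in place of $\mu$, we have $h_r(\tau^*)\le\lambda+3\delta_r$. Take $\xi'$ as in \eqref{near} for $\xi=\tau^*$. Since $e_\mu$ is uniformly continuous, \eqref{tile} gives
\[
v_k^{-1}\big[D(\tau\|\mu_k)+c_k(\mu)\big]\ge h(\tau^*|\mu)\ge h(\xi'|\mu)-o(1)\ge E(\eta,\lambda)-o(1),
\]
uniformly in $\tau$. Summing \eqref{types} over these $\tau$ proves \eqref{goal} for this estimator. Together with part (a), this gives \eqref{exact}.
\end{proof}

\end{document}
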